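\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Identification of dynamic treatment effects on a duration outcome without instruments or covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the causal effect of the time $Z$ until treatment on a duration $T$ can be learned from single spells, with no instrument and no covariate. The treatment time is confounded and is censored by $T$. Our model is nonparametric. It contains the timing-of-events model with an arbitrary frailty distribution, and it leaves the effect on the hazard free except immediately after onset. We show that the counterfactual distributions are identified if and only if the cumulative incidence of treatment is not a real analytic function of the cumulative incidence of untreated exit. One jump in the ratio of the two baseline hazards is therefore enough. Rank invariance can be dropped when such irregularities accumulate. When there is none, the sign of a constant effect remains identified if everyone is eventually due for treatment, but its size need not be. At a known jump between analytic pieces, we construct an asymptotically normal estimator of the effect at onset which attains the parametric rate up to a logarithmic factor.
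\end{abstract}

\noindent{\it Keywords:} Dynamic treatment; Endogeneity; Timing of events; Competing risks; Nonparametric identification.

\section{Introduction}

An unemployed worker may be sent to training after one month, after a year, or never. A worker on sick leave may start therapy early or late. In both cases one would like to know how the length $T$ of the spell responds to the time $Z$ at which treatment starts. Two problems stand in the way. Those who are treated early differ from the others in unobserved ways, and $Z$ is never seen for those who leave before being treated.

The two main solutions rely on exogenous variation across subjects. \citet{BCFV} use an instrument. They identify the hazard rates of all potential durations under no anticipation, rank invariance and a completeness condition, which calls for a rich instrument, and they estimate a parametric version of their model. The timing-of-events approach of \citet{AVdB} uses covariates in a mixed proportional hazards model. The covariates must be independent of the frailties, enter the hazards proportionally, and move the two regression indices over an open subset of the plane. The frailties must have finite means. The present paper gives a necessary and sufficient condition under which neither an instrument nor a covariate is needed.

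We make four contributions. The first and main one is Theorem \ref{th.main}. Plot the probability of having been treated by time $t$ against the probability of having left untreated by time $t$. This curve is observed. We prove that the joint law of $Z$ and of all the potential durations is identified if and only if the curve fails to be real analytic at some point. Our model requires the unobservables to have an analytic joint survival function, a property that every timing-of-events model has automatically. In that model, a single jump in the ratio of the baseline hazards identifies every counterfactual distribution. The frailty distribution is arbitrary, and the effect may depend freely on time and on the date of treatment outside an arbitrarily short window after onset. This covers the familiar specification with piecewise constant baseline hazards and an effect that is piecewise constant in the time since treatment, unless the two baselines are proportional.

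Second, we show that rank invariance is unnecessary when the irregular points of the curve accumulate. Third, we study constant effects when the curve is analytic. If everyone is eventually due for treatment, the sign of the effect is identified without any model of treatment assignment. An example shows that its size may not be. Fourth, we express the effect at onset as a ratio of two observable kinks and estimate it at the rate $(\log n)^3/\sqrt n$.

The mechanism is the following. Subjects treated shortly before time $t$ reveal the baseline exit hazard at $t$, up to an analytic change of clock. Dynamic selection is analytic in the cumulative hazards, so it cannot create an irregularity of its own. An irregularity that remains in the inflow into treatment therefore acts as an instrument. The work lies in showing that one such point, of any type, determines the whole model.

The idea that the timing of events is informative about causal effects is due to \citet{AVdB}, and \citet{AVdBsimple} turn it into a graphical procedure and a test. The single-spell identification theorem of \citet{AVdB} rests on identification results for competing risks with continuous covariates \citep{HH,AVdBcr}. It is not nested with ours, since it needs no irregularity and no restriction at onset. Without covariates, dependent competing risks are not identified in general \citep{Tsiatis}. Positive results assume a known copula \citep{ZK,RW} or parametric restrictions \citep{LW,CVK}. The necessity part of Theorem \ref{th.main} adapts the constructions of Tsiatis and of Rivest and Wells. Instruments and policy changes are used for dynamic treatments by \citet{AVdBiv}, \citet{VdBBM} and \citet{VdBBC}. We are not aware of an earlier result that identifies these effects from single spells without covariates when the baseline hazards and the frailty distribution are unknown.

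Three ideas from other settings are related to ours. Our estimator has the form of a fuzzy regression kink estimator \citep{CLPW}, with elapsed time as the running variable. Two arcs meeting at a corner play a role similar to that of two values of an instrument whose first stages cross in \citet{Torg} and \citet{DF}. In spatial statistics, it is known that confounding can be reduced when the exposure varies on a finer scale than the confounder \citep{Pac}.

\textbf{Outline.} Section 2 presents the model. Section 3 contains the identification results and Section 4 the estimator. Section 5 concludes. All proofs are in the appendix.

\section{The model}

\subsection{The duration model}

Subjects are followed on $[0,\tau)$, where $0<\tau\le\infty$. An event that does not occur in this window is given the date $\infty$. For $z\in(0,\tau)\cup\{\infty\}$, let $T(z)$ be the duration when treatment starts at time $z$. We assume that
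\begin{equation}\label{model}
T(z)=\inf\{t<\tau:\Lambda(z,t)\ge U\},\qquad Z=\inf\{t<\tau:B(t)\ge R\},\qquad T=T(Z),
\end{equation}
where $\Lambda$ and $B$ are unknown functions and $U$ and $R$ are unobserved. The dependence between $U$ and $R$ makes $Z$ endogenous. The first equation is the rank invariant model of \citet{BCFV}, except that we do not normalize the law of $U$. We write
$$A=\Lambda(\infty,\cdot),\qquad \alpha=A(\tau-),\qquad \beta=B\circ A^{-1},\qquad L(a,b)=\P(U>a,R>b).$$
The cumulative hazard of $T(z)$ is $-\log L(\Lambda(z,\cdot),0)$. Subscripts on functions denote partial derivatives, and analytic means real analytic.

\begin{Assumption}\label{as.clock}
The following holds:
\begin{itemize}
\item[(i)] $A$ and $B$ are continuous and strictly increasing, with $A(0)=B(0)=0$.
\item[(ii)] $\Lambda$ is continuous on $(0,\tau)\times[0,\tau)$ and strictly increasing in $t$, and $\Lambda(z,t)=A(t)$ for $t\le z$.
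\item[(iii)] $\beta:(0,\alpha)\to(0,B(\tau-))$ and its inverse are locally Lipschitz.
\end{itemize}
\end{Assumption}

The last part of (ii) is no anticipation. When $A$ and $B$ have densities, (iii) says that their ratio is locally bounded away from zero and infinity. No other smoothness is asked of $A$ or $B$.

\begin{Assumption}\label{as.latent}
We have $0<U<\infty$ and $R>0$. The function $L$ is analytic on $(0,\infty)^2$, and $L_{ab}>0$ there.
\end{Assumption}

We put $M=-L_b$. The functions $M$ and $-L_a$ are nonnegative and strictly decreasing in one of their arguments, so they are positive.

\begin{Assumption}\label{as.onset}
Each $t_0\in(0,\tau)$ has a neighborhood in which
\begin{equation}\label{onset}
\Lambda(z,t)=x(A(z),A(t)),\qquad z\le t,
\end{equation}
for a function $x(a,a')$ that is analytic near $(A(t_0),A(t_0))$ and satisfies $x_{a'}>0$.
\end{Assumption}

This assumption only concerns the moments just after treatment starts. We call $\delta(t)=x_{a'}(A(t),A(t))$ the \emph{effect at onset}. It is the factor by which treatment multiplies the exit hazard of those who start it at time $t$.

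The duration is right censored by a variable $C$ that is independent of $(U,R)$ and whose support has upper endpoint $\tau$. We observe $Y=\min(T,C)$, $I(T\le C)$, $\min(Z,Y)$ and $I(Z\le Y)$. If covariates are available, all our results can be applied conditionally on them. They may then be correlated with the unobservables and enter the model in any way.

\subsection{Examples}

\noindent\textbf{Example 1: Timing-of-events model.} Given frailties $(V_T,V_Z)$, let $Z$ and $T(z)$ be independent, with hazard rates
$$\lambda_Z(t)V_Z\qquad\text{and}\qquad \lambda_T(t)\,\delta(t,z)^{I(t>z)}\,V_T .$$
The law of the frailties is arbitrary, subject to $0<V_T<\infty$, $0\le V_Z<\infty$ and $\P(V_Z>0)>0$. This is \eqref{model} with $A'=\lambda_T$, $B'=\lambda_Z$, $U=E_1/V_T$ and $R=E_2/V_Z$, for independent unit exponentials $E_1,E_2$. Here $L(a,b)=E[e^{-aV_T-bV_Z}]$ is a Laplace transform, so Assumption \ref{as.latent} always holds. We take the hazards to be positive and such that Assumption \ref{as.clock} holds. Assumption \ref{as.onset} holds in each of the following cases:
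\begin{itemize}
\item[(a)] $\delta(t,z)=\delta_0$ for $t-z<\varepsilon$, where $\delta_0$ and $\varepsilon>0$ are unknown, and $\lambda_T$ is arbitrary. Then $x(a,a')=a+\delta_0(a'-a)$.
\item[(b)] $\lambda_T$ is analytic and $\delta(t,z)$ is analytic near the line $t=z$.
\end{itemize}

\noindent\textbf{Example 2: Copula models.} Let $U$ and $R$ be unit exponentials joined by an analytic copula with a positive density, such as a Gaussian or Frank copula. Then $\Lambda(z,\cdot)$ is the structural cumulative hazard of \citet{BCFV} and $B$ is the marginal cumulative hazard of $Z$. Assumption \ref{as.onset} holds for their Weibull and log-normal specifications, and for any positive pre-treatment and post-treatment hazards that are analytic in $(z,t)$.

\section{Identification}

\subsection{Identification equations}

For $0<z\le t<\tau$, define
$$S(t)=\P(T>t,Z>t),\qquad H(dz,t)=\P(Z\in dz,T>t).$$
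The survival function of $C$ is identified on $[0,\tau)$, and dividing by it recovers $S$ and $H$ from the data, as in \citet[Section 3.3]{BCFV}. Conversely, $S$, $H$ and the law of $C$ determine the law of the data. Since $\P(U>a,R\in db)=M(a,b)\,db$, the model gives
\begin{align}
S(t)&=L(A(t),B(t)),\label{eqS}\\
H(dz,t)&=M(\Lambda(z,t),B(z))\,dB(z).\label{eqH}
\end{align}
A \emph{structure} is a triple $(L,B,\Lambda)$ satisfying Assumptions \ref{as.clock}--\ref{as.onset}. Two structures are \emph{equivalent} if they give the same $S$ and $H$. A quantity is \emph{identified} if it takes the same value in all the structures that are equivalent to the true one.

The cumulative incidences of treatment and of untreated exit are
\begin{equation}\label{eqQ}
Q_Z(t)=\P(Z\le t,Z<T)=\int_0^tM(A,B)\,dB,\qquad Q_T(t)=1-S(t)-Q_Z(t).
\end{equation}
Both are observed, continuous and strictly increasing.

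\begin{Definition}
A time $t\in(0,\tau)$ is \emph{irregular} if $Q_Z\circ Q_T^{-1}$ is not analytic in any neighborhood of $Q_T(t)$.
\end{Definition}

This is a property of the law of the data. Lemma \ref{l.curve} shows that $t$ is irregular exactly when $\beta$ is not analytic near $A(t)$. In Example 1 we have $\beta'(A(t))=\lambda_Z(t)/\lambda_T(t)$, so any jump in this ratio gives an irregular time. Such jumps arise when a program is offered more often after a given spell length. The exit hazard may jump at the same date, provided that it does so by a different factor.

\subsection{A necessary and sufficient condition}

\begin{Theorem}\label{th.main}
Let Assumptions \ref{as.clock}, \ref{as.latent} and \ref{as.onset} hold. The following statements are equivalent:
\begin{itemize}
\item[(i)] There is an irregular time.
\item[(ii)] The joint law of $Z$ and of all the potential durations $T(z)$ is identified.
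\item[(iii)] $\P(T(\infty)>t)$ is identified for at least one $t\in(0,\tau)$.
\end{itemize}
Under (i), the effect at onset $\delta(t)$ is also identified for every $t\in(0,\tau)$. If (i) fails, there is an equivalent structure in which $U$ and $R$ are independent.
\end{Theorem}

Thus the data either determine every counterfactual distribution on the follow-up window, or they cannot even refute the absence of confounding. Under (i), the identified objects include the structural hazards studied by \citet{BCFV}, the effects on the treated, and the distribution of individual effects. The follow-up may be finite. The irregularity may be a corner, a break in a higher derivative, or any other failure of analyticity.

The substantive restriction is that $L$ and $x$ do not share the irregularity. A change in the rules may alter the speed at which people are treated. It may not abruptly alter which unobserved types are treated first, or what the treatment does at onset.

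For the timing-of-events model we can also recover the hazards given the frailty.

\begin{Corollary}\label{cor.toe}
Consider Example 1(a). Suppose that $\lambda_Z/\lambda_T$ is not almost everywhere equal to an analytic function of $A$ on $(0,\tau)$. Then $\delta_0$ and the law of every $T(z)$ are identified. If moreover $\delta_0\ne1$, then, within Example 1(a), the effect $\delta(t,z)$ is identified almost everywhere, and $\lambda_T$ and the law of $V_T$ are identified up to scale.
\end{Corollary}

\subsection{Identification without rank invariance}

In \eqref{model}, one variable $U$ drives all the potential durations. We now allow individual effects to have their own sources of heterogeneity.

\begin{Assumption}\label{as.het}
The variables $T(\infty)$ and $Z$ follow \eqref{model}, and Assumptions \ref{as.clock}(i), \ref{as.clock}(iii) and \ref{as.latent} hold. We have $T=T(Z)$, with $T(z)=T(\infty)$ if $T(\infty)\le z$ and $T(z)>z$ otherwise. For almost every $s<\tau$, the conditional law of the potential durations given $Z=s$ satisfies
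$$\P(T(z)>t\mid Z=s)=\frac{N(A(z),A(t),B(s))}{M(0+,B(s))}\qquad\text{for all }0<z<t<\tau,$$
where $N(a,a',b)$ is analytic on $\{0<a<a'<\alpha\}\times(0,B(\tau-))$ and $N_{a'}<0$.
\end{Assumption}

The denominator is the density of $R$. The assumption holds in the timing-of-events model in which treatment replaces $V_T$ by another frailty $V_1\in(0,\infty)$, for any joint law of $(V_T,V_1,V_Z)$. In that case $N(a,a',b)=E[V_Z\exp\{-aV_T-(a'-a)V_1-bV_Z\}]$.

\begin{Theorem}\label{th.het}
Suppose that the irregular times have an accumulation point in $(0,\tau)$. Then, in the model given by Assumption \ref{as.het}, $\P(T(\infty)>t)$ and $\P(T(z)>t,Z\le s)$ are identified for all $z$ and all $s,t<\tau$.
\end{Theorem}

The condition holds, for instance, if $\beta'$ is nowhere differentiable on some interval. The theorem gives the effect of any treatment date on any cohort $\{Z=s\}$. It gives the effect on the whole population when $\P(Z<\tau)=1$.

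\subsection{Constant effects when no time is irregular}

The equivalent structures that prove necessity in Theorem \ref{th.main} have effects that vary over time. One may therefore ask what is identified when the effect is known to be constant. For the next result we need no model of treatment assignment.

\begin{Assumption}\label{as.const}
We have $T(z)=\inf\{t<\tau:V\Lambda(z,t)\ge E_1\}$ and $T=T(Z)$, where
$$\Lambda(z,t)=A(\min(t,z))+\delta_0\,(A(t)-A(\min(t,z))),\qquad \delta_0>0.$$
The function $A$ is continuous and strictly increasing with $A(0)=0$, and $E_1$ is a unit exponential independent of $(Z,V)$. The joint law of $(Z,V)$ is arbitrary, subject to $0<V<\infty$, $0<Z<\tau$ and $\P(Z\le t)>0$ for all $t>0$. The censoring time is independent of $(E_1,Z,V)$.
\end{Assumption}

The condition $Z<\tau$ says that everyone who stays long enough is treated during follow-up.

\begin{Theorem}\label{th.sign}
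In the model given by Assumption \ref{as.const}, the data determine whether $\delta_0<1$, $\delta_0=1$ or $\delta_0>1$.
\end{Theorem}

The sign can be nearly all that is identified, even in the timing-of-events model.

\begin{Proposition}\label{pr.example}
In Example 1, let $\tau=\infty$, $\lambda_T=\lambda_Z=1$ and $\delta(t,z)\equiv2$, and let $V_T=V_Z$ be exponential with mean $1/2$. For every $\tilde\delta\in(1,2)$, there is an equivalent timing-of-events model with constant effect $\tilde\delta$, in which $Z<\infty$ and the frailties have finite means.
\end{Proposition}

Hence the condition in Corollary \ref{cor.toe} cannot be removed.

\section{Estimation}

\subsection{A ratio of two kinks}

We now estimate the effect at onset at a known date $t_0$ where the ratio of the hazards jumps. In Example 1(a), the target is $\delta_0$. Fix $\eta>0$ with $[t_0-2\eta,t_0+\eta]\subset(0,\tau)$. Let $I_-=[t_0-\eta,t_0]$, $I_+=[t_0,t_0+\eta]$ and $G(t)=\P(C\ge t)$. A function is called analytic on a closed set if it extends analytically to a neighborhood of that set.

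\begin{Assumption}\label{as.est}
The following holds:
\begin{itemize}
\item[(i)] Equation \eqref{onset} holds for $t_0-2\eta\le z\le t\le t_0+\eta$, with $x$ analytic and $x_{a'}>0$ on the corresponding closed triangle.
\item[(ii)] The restrictions of $A$, $B$ and $G$ to each of $I_-$ and $I_+$ are analytic, with $A'>0$.
\item[(iii)] The one-sided limits of $B'/A'$ at $t_0$ are different.
\end{itemize}
\end{Assumption}

Divide the uncensored exits in $I_-\cup I_+$ into the untreated, the recently treated and a reference cohort:
\begin{gather*}
\mathcal G_0=\{T\le C,\ T<Z\},\qquad \mathcal G_1=\{T\le C,\ t_0-\eta<Z\le T\},\\
\mathcal G_2=\{T\le C,\ t_0-2\eta<Z\le t_0-\eta\}.
\end{gather*}
Let $p_j$ be the density of $t\mapsto\P(\{Y\le t\}\cap\mathcal G_j)$. For $j=0,1$, define
$$J_j=\frac{(p_j/p_2)'}{p_2}(t_0+)-\frac{(p_j/p_2)'}{p_2}(t_0-).$$
Dividing by $p_2$ removes the baseline exit hazard, which may itself jump at $t_0$.

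\begin{Proposition}\label{pr.wald}
Under Assumptions \ref{as.clock}, \ref{as.latent} and \ref{as.est}, we have $J_0\ne0$ and $\delta(t_0)=-J_1/J_0$.
\end{Proposition}

This formula involves no analytic continuation. Its proof only uses that $L$ is $C^3$, $x$ is $C^2$, $G$ is continuous, and $A$ and $B$ are $C^1$ on each side of $t_0$.

\subsection{The estimator}

Let $\pi\in\R^{12}$ collect $p_j(t_0\pm)$ and $p_j'(t_0\pm)$ for $j=0,1,2$. Proposition \ref{pr.wald} gives $\delta(t_0)=\Phi(\pi)$ for a known rational function $\Phi$. Let $e_0^\pm,e_1^\pm,\dots$ be the orthonormal Legendre polynomials on $I_\pm$. From an i.i.d.\ sample of size $n$, we estimate the derivative of order $\ell\in\{0,1\}$ of $p_j$ at $t_0\pm$ by
$$\frac1n\sum_{i=1}^nK^\pm_\ell(Y_i)\,I(Y_i\in I_\pm,\ i\in\mathcal G_j),\qquad K_\ell^\pm(t)=\sum_{k=0}^m(e_k^\pm)^{(\ell)}(t_0)\,e_k^\pm(t).$$
Stack the twelve summands in a vector $X_i$, and set
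$$\widehat\pi=\frac1n\sum_{i=1}^nX_i,\qquad \widehat\delta=\Phi(\widehat\pi).$$
Let $\widehat\sigma^2$ be the sample variance of $\nabla\Phi(\widehat\pi)^\top X_i$. The estimator is explicit, and the frailty distribution is never estimated.

\subsection{Asymptotic normality}

\begin{Theorem}\label{th.an}
Let Assumptions \ref{as.clock}, \ref{as.latent} and \ref{as.est} hold. There is a constant $c_0$, depending on the law of the data, such that if $m\ge c_0\log n$ and $m=o(n^{1/6})$, then
$$\sqrt n\,\big(\widehat\delta-\delta(t_0)\big)/\widehat\sigma\xrightarrow{d}\mathcal N(0,1).$$
Moreover, $\widehat\sigma/m^3$ and $m^3/\widehat\sigma$ are $O_P(1)$.
\end{Theorem}

Taking $m=\lceil c_0\log n\rceil$ gives the rate $(\log n)^3/\sqrt n$. The choice $m=\lceil\log n\,\log\log n\rceil$ does not require knowing $c_0$ and costs a further factor $(\log\log n)^3$.

\section{Concluding remarks}

In a model that contains the timing-of-events specification, outside variation is needed to identify the effect of treatment timing exactly when the observed incidence curve is analytic. Otherwise the timing of events is sufficient by itself.

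Some limits should be kept in mind. Theorem \ref{th.an} is pointwise, and a small jump makes $J_0$ small, with the same consequences as a weak instrument. We have not studied the estimator in finite samples. Away from the irregular time, Theorem \ref{th.main} relies on analytic continuation, and we claim no rate for the whole counterfactual distribution. Finding that rate is a natural next step, as is an extension to treatments that can stop and restart.

\appendix

\section{Proofs of identification results}

We use three standard facts about analytic functions: the identity theorem on connected open sets, the analytic implicit function theorem, and the analyticity of solutions of analytic ordinary differential equations. A tilde marks a second structure, equivalent to the first. We write $O_j$ for a convergent power series whose terms all have total degree at least $j$.

\subsection{Preliminary lemmas}

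\begin{Lemma}\label{l.curve}
A time $t$ is irregular if and only if $\beta$ is not analytic in any neighborhood of $A(t)$.
\end{Lemma}

\begin{proof}
Put $u=Q_T\circ A^{-1}$, $v=Q_Z\circ A^{-1}$ and $q=v\circ u^{-1}$. By \eqref{eqS} and \eqref{eqQ}, $u$ and $v$ are locally Lipschitz, and almost everywhere
$$u'(a)=-L_a(a,\beta(a))>0,\qquad v'(a)=M(a,\beta(a))\beta'(a).$$
If $\beta$ is analytic near $A(t)$, so are $u$ and $v$, and then $q$ is analytic near $Q_T(t)$. Conversely, if $q$ is analytic near $Q_T(t)$, then $(u,\beta)$ is a Lipschitz solution of the analytic system
$$u'=-L_a(a,\beta),\qquad \beta'=-q'(u)L_a(a,\beta)/M(a,\beta)$$
near $A(t)$. It is therefore analytic.
\end{proof}

\begin{Lemma}\label{l.clock}
For two equivalent structures, $g=\tilde A\circ A^{-1}$ is analytic on $(0,\alpha)$ and $g'>0$.
\end{Lemma}

\begin{proof}
Fix $t_0$, and take $z_1<z_2<t_0$ so close to $t_0$ that \eqref{onset} applies to both structures. For $t$ near $t_0$, \eqref{eqH} gives $H((z_1,z_2],t)=\chi(A(t))$, where
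$$\chi(a')=\int_{z_1}^{z_2}M(x(A(z),a'),B(z))\,dB(z).$$
The integrand is jointly analytic in $(A(z),B(z),a')$, and $(A(z),B(z))$ ranges over a compact set. Hence $\chi$ is analytic near $A(t_0)$. Also $\chi'<0$, because $M_a<0$ and $x_{a'}>0$. In the same way $H((z_1,z_2],t)=\tilde\chi(\tilde A(t))$. Thus $g=\tilde\chi^{-1}\circ\chi$ near $A(t_0)$.
\end{proof}

\begin{Lemma}\label{l.roots}
Let $\beta$ be increasing and bi-Lipschitz near $0$, with $\beta(0)=0$, and not analytic at $0$. Then there is a polynomial $\omega(s)=(s-\mu_+)(s-\mu_-)$, with $\mu_+,\mu_-\in(0,\infty)$, that has the following property. If $P(a,b)$ is analytic near the origin, $P(a,\beta(a))=0$ for small $a$, and $P=P^{[j]}+O_{j+1}$ with $P^{[j]}$ homogeneous of degree $j$, then $\omega$ divides $P^{[j]}(1,\cdot)$.
\end{Lemma}

\begin{proof}
If $P^{[j]}=0$ for every such $P$ and $j$, any $\omega$ will do. Otherwise take any $P$ and $j$ with $P^{[j]}\ne0$. The ratio $s(a)=\beta(a)/a$ is continuous for $a\ne0$ and stays in a compact subset of $(0,\infty)$. The function $\bar P(a,s)=a^{-j}P(a,as)$ is analytic near $\{0\}\times\R$. It satisfies $\bar P(0,s)=P^{[j]}(1,s)$ and $\bar P(a,s(a))=0$.

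Every limit point of $s(a)$ as $a\downarrow0$ is therefore a root of the nonzero polynomial $P^{[j]}(1,\cdot)$. The limit points form an interval, so $s(a)$ has a limit $\mu_+$. Likewise it has a limit $\mu_-$ as $a\uparrow0$. These limits do not depend on $P$, and both are roots. If $\mu_+\ne\mu_-$, we are done. Suppose that $\mu_+=\mu_-$ is a simple root. The implicit function theorem applied to $\bar P$ at $(0,\mu_+)$ shows that $s(a)$ extends analytically to $a=0$. Then $\beta(a)=as(a)$ is analytic at $0$, a contradiction. So the root is at least double.
\end{proof}

\subsection{Proof of Theorem \ref{th.main}: sufficiency}\label{s.suff}

Let $t_0$ be irregular, and put $a_0=A(t_0)$ and $b_0=B(t_0)$. Take two equivalent structures. We express the second one in the clock of the first by setting
$$L^*(a,b)=\tilde L(g(a),b),\qquad M^*=-L^*_b,\qquad \beta^*=\tilde B\circ A^{-1}.$$
By Lemma \ref{l.clock}, $L^*$ is analytic on $(0,\alpha)\times(0,\infty)$, $L^*_{ab}>0$, and $\beta^*$ is locally Lipschitz. Let $\Gamma=\{(a,\beta(a)):0<a<\alpha\}$.

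\medskip\noindent\textbf{Step 1: The data before treatment.} Define $\Psi(a,b)>0$ by
\begin{equation}\label{defPsi}
L^*(a,\Psi(a,b))=L(a,b)
\end{equation}
on the open set $\mathcal O$ where this equation has a solution. Since $L^*_b<0$, the solution is unique and analytic. By \eqref{eqS}, $\Gamma\subset\mathcal O$ and $\beta^*(a)=\Psi(a,\beta(a))$. Differentiating \eqref{defPsi} in $b$ gives $M^*(a,\Psi)\Psi_b=M(a,b)$, so $\Psi_b>0$.

The two structures have the same $Q_Z$. Hence, for almost every $a$, with $\Psi$ and its derivatives evaluated at $(a,\beta(a))$,
$$M(a,\beta)\beta'=M^*(a,\Psi)\,(\Psi_a+\Psi_b\beta')=M^*(a,\Psi)\Psi_a+M(a,\beta)\beta'.$$
By continuity,
\begin{equation}\label{key1}
\Psi_a=0\quad\text{on }\Gamma .
\end{equation}
In particular $(\beta^*)'=\Psi_b\,\beta'$ almost everywhere.

\medskip\noindent\textbf{Step 2: The data just after treatment.} Since $x_{a'}>0$, there is a function $\kappa$, analytic near $(a_0,a_0)$, such that
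$$g^{-1}\big(\tilde x(g(a),g(a'))\big)=y+\kappa(a,y)\qquad\text{when }y=x(a,a').$$
We have $\kappa(a,a)=0$, because $x(a,a)=a$ and $\tilde x(a,a)=a$. Define, near $(a_0,b_0,a_0)$,
$$F(a,b,y)=\Psi_b(a,b)\,M^*\big(y+\kappa(a,y),\Psi(a,b)\big)-M(y,b).$$
Equate the two versions of \eqref{eqH} and divide by $\beta'(a)$, which is positive almost everywhere. This gives $F(a,\beta(a),y)=0$ for $y\ge a$, first for almost every $a$ and then for every $a$ by continuity. As $F$ is analytic in $y$,
\begin{equation}\label{key2}
F(a,\beta(a),y)=0\quad\text{for all $a$ and $y$ near $a_0$.}
\end{equation}

\medskip\noindent\textbf{Step 3: $\Psi_a$ vanishes near $(a_0,b_0)$.} Let $h_0=\Psi(a_0,\cdot)$. Replacing $L^*(a,b)$ by $L^*(a,h_0(b))$ and $\Psi$ by $h_0^{-1}\circ\Psi$ leaves $F$ unchanged. It also preserves \eqref{defPsi}, \eqref{key1} and the zero set of $\Psi_a$. So in this step we may assume that $\Psi(a_0,b)=b$. We move the origin to $(a,b,y)=(a_0,b_0,a_0)$ and put
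$$\Delta=L^*-L,\qquad \psi=\Psi-b,\qquad M_0=M^*(0,0)>0,\qquad f_0=L^*_{ab}(0,0)>0.$$
Then $\Delta(0,b)=0$. It suffices to prove that $\Delta\equiv0$.

Suppose not. Let $r\ge1$ be the largest integer such that $\Delta=O_r$ and $\kappa=O_{r-1}$. Write
$$\Delta=D+O_{r+1},\quad D(a,b)=\sum_{i=1}^rd_ia^ib^{r-i},\qquad \kappa=k+O_r,\quad k(a,y)=\sum_{i=0}^{r-1}k_ia^{r-1-i}y^i.$$
By the choice of $r$, $D$ and $k$ are not both zero. Equation \eqref{defPsi} reads $\psi\int_0^1M^*(a,b+u\psi)\,du=\Delta$, so
\begin{equation}\label{exp1}
\psi=D/M_0+O_{r+1},\qquad \Psi_a=D_a/M_0+O_r.
\end{equation}
If $r=1$, then $k=\kappa(0,0)=0$, and $d_1=0$ by \eqref{key1} and \eqref{exp1}. This is impossible, so $r\ge2$. Consequently $\kappa^2=O_r$, and
$$M^*(y+\kappa,b+\psi)=M^*(y,b)-f_0k(a,y)+O_r=M(y,b)-D_b(y,b)-f_0k(a,y)+O_r.$$
Also $\psi_b\,M^*(y+\kappa,b+\psi)=D_b(a,b)+O_r$. Adding these two expansions,
\begin{equation}\label{exp2}
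F(a,b,y)=D_b(a,b)-D_b(y,b)-f_0k(a,y)+O_r.
\end{equation}

By Lemma \ref{l.curve}, $\beta$ is not analytic at the origin. Let $\omega$ be given by Lemma \ref{l.roots}. We apply that lemma with $j=r-1$ to $\Psi_a$ and, for each real $\theta$, to $(a,b)\mapsto F(a,b,\theta a)$. By \eqref{key1}--\eqref{exp2}, $\omega(s)$ divides both
\begin{equation}\label{div}
D_a(1,s)\qquad\text{and}\qquad D_b(1,s)-D_b(\theta,s)-f_0k(1,\theta).
\end{equation}
The multiples of $\omega$ form a vector space. Hence $\omega$ divides the coefficient of each power of $\theta$ in the second polynomial. For $1\le i\le r-2$, the coefficient of $\theta^i$ is
$$-(r-i)\,d_i\,s^{r-i-1}-f_0k_i.$$
If $d_i\ne0$, the derivative of this polynomial has no zero in $(0,\infty)$. The polynomial then has at most one positive root, counted with multiplicity, and is not divisible by $\omega$. So $d_i=0$ for $1\le i\le r-2$.

It follows that $D_a(1,s)=(r-1)d_{r-1}s+rd_r$. This has degree at most one and is divisible by $\omega$, so $d_{r-1}=d_r=0$. Thus $D=0$. The second polynomial in \eqref{div} is now constant in $s$, so it vanishes for every $\theta$, and $k=0$. This is a contradiction.

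\medskip\noindent\textbf{Step 4: From local to global.} Return to the original coordinates and the original $\Psi$. Since $\Gamma$ is connected, Step 3 implies that $\Psi_a\equiv0$ on the component of $\mathcal O$ that contains $\Gamma$. Near each point of $\Gamma$, the function $\Psi$ therefore depends on $b$ alone and coincides with $h=\tilde B\circ B^{-1}$. Hence $h$ is analytic on $(0,B(\tau-))$ and $h'>0$. The identity
\begin{equation}\label{Lid}
L(a,b)=\tilde L(g(a),h(b))
\end{equation}
holds near $\Gamma$, and so on the whole rectangle $(0,\alpha)\times(0,B(\tau-))$.

The values of $\Lambda$ may exceed $\alpha$, so we extend $g$. Letting $a\downarrow0$ in \eqref{Lid} gives $L(0,b_0)=\tilde L(0,h(b_0))$. As $U$ and $\tilde U$ are finite, $L(\cdot,b_0)$ and $\tilde L(\cdot,h(b_0))$ are analytic bijections from $(0,\infty)$ onto the same interval, with negative derivatives. The equation $\tilde L(g(a),h(b_0))=L(a,b_0)$ thus extends $g$ to an increasing analytic function on $(0,\infty)$. By the identity theorem, \eqref{Lid} holds for all $a>0$.

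Differentiating \eqref{Lid} gives $M(a,b)=\tilde M(g(a),h(b))h'(b)$. Substituting this in \eqref{eqH}, we find for each $t$ and $dB$-almost every $z\le t$ that
$$\tilde M\big(g(\Lambda(z,t)),\tilde B(z)\big)=\tilde M\big(\tilde\Lambda(z,t),\tilde B(z)\big).$$
Since $\tilde M$ is strictly decreasing in its first argument, and by continuity in $z$,
\begin{equation}\label{Lamid}
\tilde\Lambda=g\circ\Lambda .
\end{equation}
For $t\le z$ this identity is the definition of $g$. Finally, for $t_1,\dots,t_l,s\in(0,\tau)$,
$$\P(T(z_1)>t_1,\dots,T(z_l)>t_l,\ Z>s)=L\Big(\max_i\Lambda(z_i,t_i),B(s)\Big).$$
By \eqref{Lid} and \eqref{Lamid}, the right-hand side is the same in both structures. These probabilities determine the joint law, which proves (ii). Equation \eqref{Lamid} also gives $\tilde x(g(a),g(a'))=g(x(a,a'))$. Differentiating in $a'$ at $a'=a$ yields $\tilde\delta(t)=\delta(t)$. \qed

\subsection{Proof of Theorem \ref{th.main}: necessity}

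Clearly (ii) implies (iii). Suppose that (i) fails, so that $\beta$ is analytic on $(0,\alpha)$. We construct two equivalent structures that violate (iii). Let $\phi_0(s)=e^{-s}$ and $\phi_1(s)=(1+s)^{-1}$, so that $-\phi_\theta'=\phi_\theta^{1+\theta}$ for $\theta\in\{0,1\}$. Put
$$\tilde L(a,b)=\phi_\theta(a+b),\qquad \tilde A(t)=\int_0^t\frac{dQ_T}{S^{1+\theta}},\qquad \tilde B(t)=\int_0^t\frac{dQ_Z}{S^{1+\theta}}.$$
Since $dS=-dQ_T-dQ_Z$, we have $\tilde A+\tilde B=\phi_\theta^{-1}(S)$, which is \eqref{eqS}. For $z\le t$, define
$$\varrho(z,t)=\frac{M(\Lambda(z,t),B(z))}{M(A(z),B(z))},\qquad \tilde\Lambda(z,t)=\phi_\theta^{-1}\Big(S(z)\varrho(z,t)^{1/(1+\theta)}\Big)-\tilde B(z),$$
and set $\tilde\Lambda(z,t)=\tilde A(t)$ for $t\le z$. The two definitions agree at $t=z$, and $\tilde\Lambda$ is continuous and strictly increasing in $t$. Moreover,
$$\tilde M(\tilde\Lambda(z,t),\tilde B(z))\,d\tilde B(z)=\varrho(z,t)\,dQ_Z(z)=H(dz,t),$$
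which is \eqref{eqH}.

Because $\beta$ is analytic with $\beta'>0$, the functions $S$, $\tilde A$ and $\tilde B$ are analytic functions of $A$, and the last two have positive derivatives. Near the diagonal, $\varrho$ is an analytic function of $(A(z),A(t))$ with a negative derivative in its second argument. Hence Assumptions \ref{as.clock} and \ref{as.onset} hold. Assumption \ref{as.latent} holds because $\tilde L$ is the Laplace transform of a shared frailty, which is constant for $\theta=0$ and exponential for $\theta=1$. For $\theta=0$, the unobservables are independent.

Let $W(t)=\exp(\int_0^tdQ_T/S)$. In the two structures, $1/\P(T(\infty)>t)$ equals $W(t)$ and $1+\int_0^tdQ_T/S^2$, respectively. For $t>0$ we have $W<1/S$, because $Q_Z$ is strictly increasing. Therefore
$$W(t)=1+\int_0^tW\,\frac{dQ_T}{S}<1+\int_0^t\frac{dQ_T}{S^2}$$
for every $t\in(0,\tau)$, and (iii) fails. \qed

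\subsection{Proof of Corollary \ref{cor.toe}}

The hypothesis says that $\beta$ is not analytic on $(0,\alpha)$. The first claim follows from Lemma \ref{l.curve} and Theorem \ref{th.main}. If both structures belong to Example 1(a), then \eqref{Lamid} gives
$$g(a+\delta_0(a'-a))=g(a)+\delta_0\,(g(a')-g(a))$$
on an open set of pairs $(a,a')$. Differentiating once in each variable shows that $\delta_0(1-\delta_0)g''=0$ on an interval. If $\delta_0\ne1$, analyticity and $g(0+)=0$ give $g(a)=ca$ for some $c>0$. Then $\tilde\Lambda=c\Lambda$, which determines $\lambda_T$ up to scale and $\delta(t,z)$ almost everywhere. Letting $b\downarrow0$ in \eqref{Lid} gives $E[e^{-aV_T}]=E[e^{-ac\tilde V_T}]$ for all $a>0$. \qed

\subsection{Proof of Theorem \ref{th.het}}

Let $t_0$ be an accumulation point of irregular times, with $a_0=A(t_0)$ and $b_0=B(t_0)$. We first show that an analytic function $P$ that vanishes on $\Gamma$ near $(a_0,b_0)$ vanishes identically near that point. Suppose not. Divide $P$ by the largest possible power of $a-a_0$, apply the Weierstrass preparation theorem, and remove repeated factors. We obtain a monic polynomial in $b$, with coefficients analytic in $a$, that vanishes on $\Gamma$ near $(a_0,b_0)$ and whose discriminant is not identically zero. For $a\ne a_0$ close to $a_0$, the discriminant is nonzero and $\beta(a)$ is a simple root. By continuity and the implicit function theorem, $\beta$ is analytic near every such $a$. This contradicts Lemma \ref{l.curve}.

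Under Assumption \ref{as.het}, equations \eqref{eqS} and \eqref{eqQ} still hold, and
$$H(dz,t)=N(A(z),A(t),B(z))\,dB(z).$$
Take two equivalent models. The proof of Lemma \ref{l.clock} applies with $N(a,a',b)$ in place of $M(x(a,a'),b)$. Step 1 of Section \ref{s.suff} uses only that lemma, $S$ and $Q_Z$, so $\Psi_a=0$ on $\Gamma$. By the previous paragraph, $\Psi_a\equiv0$ near $(a_0,b_0)$. The first paragraph of Step 4 then shows that $h$ is analytic and that \eqref{Lid} holds on $(0,\alpha)\times(0,B(\tau-))$. This identifies the joint law of $T(\infty)$ and $Z$.

Now consider
$$N(a,a',b)-h'(b)\,\tilde N(g(a),g(a'),h(b)).$$
Fix $a'\in(a_0,\alpha)$. Since the two models have the same $H$, this function of $(a,b)$ vanishes on $\Gamma$ near $(a_0,b_0)$. It therefore vanishes on $(0,a')\times(0,B(\tau-))$. So the function of three variables vanishes on an open subset of its connected domain, and hence everywhere. Integrating over $b\in(0,B(s))$ identifies $\P(T(z)>t,Z\le s)$ for $z<t$. For $t\le z$, this probability equals $\P(T(\infty)>t,Z\le s)$. \qed

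\subsection{Proof of Theorem \ref{th.sign}}

The measure $\nu(dz)=\P(Z\in dz,Z<T)$ is observed and has the same null sets as the law of $Z$. Put
$$\ell_z(s)=\frac{E[e^{-sV}\mid Z=z]}{E[e^{-A(z)V}\mid Z=z]},\qquad s\ge0.$$
This function is continuous and strictly decreasing, and it is analytic on $(0,\infty)$. Since $Z<\tau$,
\begin{equation}\label{signeq}
H(dz,t)=\ell_z(\Lambda(z,t))\,\nu(dz),\qquad S(t)=\int_{(t,\tau)}\ell_z(A(t))\,\nu(dz).
\end{equation}
Take two equivalent models. For any $z_2\in(0,\tau)$ and $t>z_2$, the probability $H((0,z_2],t)$ is an analytic function of $A(t)$ with a negative derivative. As in Lemma \ref{l.clock}, $g=\tilde A\circ A^{-1}$ is therefore analytic on $(0,\alpha)$.

Suppose that the signs differ. After exchanging the models if necessary, $\delta_0\le1\le\tilde\delta_0$, with at least one strict inequality. Fix $z$, let $a=A(z)$, and define
$$u(y)=a+\delta_0(y-a),\qquad \tilde u(y)=g(a)+\tilde\delta_0\,(g(y)-g(a)),\qquad 0<y<\alpha.$$
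For $\nu$-almost every $z$, \eqref{signeq} gives $\ell_z(u(y))=\tilde\ell_z(\tilde u(y))$ for all $y\in[a,\alpha)$. Let $y_*=\inf\{y>0:\tilde u(y)>0\}$, so that $y_*<a$. Both sides are analytic on $(y_*,\alpha)$, so the equality holds on that interval.

For $0<y<a$ we have $u(y)\ge y$ and $\tilde u(y)\le g(y)$, with at least one strict inequality. If $y_*<y<a$, it follows that
$$\ell_z(y)\ge\ell_z(u(y))=\tilde\ell_z(\tilde u(y))\ge\tilde\ell_z(g(y)),$$
again with one strict inequality. If $0<y\le y_*$, then $\tilde u(y_*)=0$, and by continuity
$$\ell_z(y)\ge\ell_z(u(y_*))=\tilde\ell_z(0)>\tilde\ell_z(g(y)).$$
Hence $\ell_z(A(t))>\tilde\ell_z(\tilde A(t))$ for all $0<t<z$. Choose $t>0$ with $\nu((t,\tau))>0$ and integrate over $z>t$. By \eqref{signeq}, the two models give different values of $S(t)$, a contradiction. \qed

\subsection{Proof of Proposition \ref{pr.example}}

Here $L(a,b)=2/(2+a+b)$ and $\Lambda(z,t)=2t-z$ for $z\le t$. Thus
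$$S(t)=\frac1{1+t},\qquad H(dz,t)=\frac{dz}{2(1+t)^2}.$$
Let $p=1/\tilde\delta\in(1/2,1)$ and
$$\mathcal I(\gamma)=\frac12\int_1^\infty\big(p+(1-p)w^\gamma\big)^{-2/\gamma}\,dw,\qquad\gamma\ge1.$$
The integrand decreases in $\gamma$, by the power mean inequality, and tends to $w^{-2}$. So $\mathcal I$ is continuous, $\mathcal I(1)=1/(2-2p)>1$, and $\mathcal I(\gamma)\to1/2$. Choose $\gamma>1$ with $\mathcal I(\gamma)=1$.

Let $\xi_1$ and $\xi_2$ be independent gamma variables with unit scale and shapes $1-1/\gamma$ and $2/\gamma$. Let $\Pi$ be the measure with density $1/(2\gamma v_Z)$ with respect to the law of $(v_T,v_Z)=(p\xi_2,\ \xi_1+(1-p)\xi_2)$. Its Laplace transform is $\tilde L(a,b)=\int_b^\infty\tilde M(a,b')\,db'$, where
$$\tilde M(a,b)=\frac1{2\gamma}(1+b)^{1/\gamma-1}\big(1+pa+(1-p)b\big)^{-2/\gamma}.$$
Set $\tilde A(t)=\tilde B(t)=(1+t)^\gamma-1$. The substitution $1+b'=(1+t)^\gamma w^\gamma$ gives
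$$\tilde L(\tilde A(t),\tilde B(t))=\frac{\mathcal I(\gamma)}{1+t}=S(t).$$
Taking $t=0$ shows that $\Pi$ is a probability measure, and we use it as the law of the frailties. With the constant effect $\tilde\delta$, we have $p\tilde\Lambda(z,t)+(1-p)\tilde B(z)=\tilde A(t)$ for $z\le t$. Therefore
$$\tilde M(\tilde\Lambda(z,t),\tilde B(z))\,\tilde B'(z)=\frac1{2(1+t)^2},$$
and the two models are equivalent. Under $\Pi$, the frailty $v_Z$ is positive with mean $1/(2\gamma)$, and $v_T\le pv_Z/(1-p)$. So $Z<\infty$ and both means are finite. \qed

\section{Proofs of estimation results}

\subsection{Proof of Proposition \ref{pr.wald}}

Let $a_0=A(t_0)$, $b_0=B(t_0)$, $a_1=A(t_0-\eta)$ and $a_2=A(t_0-2\eta)$. Put
$$w(a,a')=L_{ab}(x(a,a'),\beta(a))\,x_{a'}(a,a'),\qquad c(a')=\int_{a_2}^{a_1}w(a,a')\,d\beta(a)>0.$$
By \eqref{eqS}--\eqref{eqQ} and the independence of $C$, on each of $I_-$ and $I_+$,
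\begin{equation}\label{dens}
p_0=-GA'\,L_a(A,B),\qquad p_1=GA'\int_{a_1}^{A}w(a,A)\,d\beta(a),\qquad p_2=GA'\,c(A).
\end{equation}
Thus $p_j/p_2$ is a function of $a'=A(t)$, and $(p_j/p_2)'/p_2$ is its derivative in $a'$ divided by $G\,c(A)$. All the terms of this derivative are continuous at $a_0$, except for
$$-\frac{L_{ab}(a',\beta(a'))\,\beta'(a')}{c(a')}\quad\text{if }j=0,\qquad \frac{w(a',a')\,\beta'(a')}{c(a')}\quad\text{if }j=1.$$
Since $w(a_0,a_0)=\delta(t_0)L_{ab}(a_0,b_0)$, we obtain
$$J_0=-\frac{L_{ab}(a_0,b_0)\,\{\beta'(a_0+)-\beta'(a_0-)\}}{G(t_0)\,c(a_0)^2}\ne0,\qquad J_1=-\delta(t_0)J_0. \eqno\qed$$

\subsection{Proof of Theorem \ref{th.an}}

\noindent\textbf{Step 1: Bias.} By \eqref{dens} and Assumption \ref{as.est}, each $p_j$ is analytic on $I_-$ and on $I_+$. For $p_1$ on $I_+$, this is seen by splitting the integral at $a_0$. The Legendre coefficients of a function that is analytic on a closed interval decay geometrically. Moreover, for $k\ge1$,
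$$\sup_{I_\pm}|e_k^\pm|=|e_k^\pm(t_0)|\asymp k^{1/2},\qquad |(e_k^\pm)'(t_0)|\asymp k^{5/2}.$$
Hence $\|E[X_i]-\pi\|=O(\rho^{-m})$ for some $\rho>1$. With $c_0=1/(2\log\rho)$, the bias is $O(n^{-1/2})$.

\medskip\noindent\textbf{Step 2: Expansion.} By orthonormality, $\int(K_0^\pm)^2\asymp m^2$ and $\int(K_1^\pm)^2\asymp m^6$. The densities are bounded, so $E\|X_i\|^2=O(m^6)$ and $\widehat\pi-\pi=O_P(m^3/\sqrt n)=o_P(1)$. The function $\Phi$ is smooth near $\pi$, because $J_0\ne0$ and $p_2(t_0\pm)>0$. With $\zeta_i=\nabla\Phi(\pi)^\top X_i$, a Taylor expansion gives
\begin{equation}\label{taylor}
\widehat\delta-\delta(t_0)=\frac1n\sum_{i=1}^n(\zeta_i-E[\zeta_i])+O_P(n^{-1/2}+m^6/n).
\end{equation}
The remainder is $o_P(m^3/\sqrt n)$.

\medskip\noindent\textbf{Step 3: Variance.} Let $\sigma_n^2=\mathrm{Var}(\zeta_i)$, which is $O(m^6)$. For an observation in $\mathcal G_0$ with $Y_i\in I_+$, we have $\zeta_i=c_1K_1^+(Y_i)+c_2K_0^+(Y_i)$ almost surely, with constants $c_1,c_2$. Here
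$$c_1=\frac{\partial\Phi}{\partial p_0'(t_0+)}=\frac{J_1}{J_0^2\,p_2(t_0+)^2}\ne0.$$
Since $p_0$ is bounded away from zero on $I_+$, it follows that $E[\zeta_i^2]$ is at least a positive multiple of $m^6$ for large $m$. As $E[\zeta_i]=O(1)$, we get $\sigma_n\asymp m^3$.

\medskip\noindent\textbf{Step 4: Conclusion.} The bounds in Step 1 give $|\zeta_i|=O(m^4)=o(\sqrt n\,\sigma_n)$ uniformly, so the Lindeberg condition holds. With \eqref{taylor}, this gives $\sqrt n(\widehat\delta-\delta(t_0))/\sigma_n\xrightarrow{d}\mathcal N(0,1)$.

Next, $\mathrm{Var}(n^{-1}\sum_i\zeta_i^2)=O(m^{14}/n)=o(\sigma_n^4)$, and $n^{-1}\sum_i\zeta_i=O_P(1)$. So the sample variance of the $\zeta_i$ is $\sigma_n^2(1+o_P(1))$. Finally,
$$\frac1n\sum_{i=1}^n\big(\nabla\Phi(\widehat\pi)^\top X_i-\zeta_i\big)^2\le\|\nabla\Phi(\widehat\pi)-\nabla\Phi(\pi)\|^2\,\frac1n\sum_{i=1}^n\|X_i\|^2=o_P(m^6).$$
Hence $\widehat\sigma/\sigma_n\to1$ in probability, and the theorem follows from Slutsky's lemma. \qed

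\end{document}
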